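# The gravity of magnetic stresses at constant mechanical load

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask whether the gravity of Maxwell stresses can be observed from outside the apparatus that produces them. Bimonte, Calloni and Rosa showed that stresses cancel outside a long circular solenoid, and that the deformation of its walls produces a newtonian noise over 10⁹ times larger than the relativistic field. Their remedy, a measurement inside the bore, places the test mass in the strong magnetic field, and it removes the noise only for an infinitely long, perfectly symmetric solenoid. We construct a finite source that is free of these restrictions. Its magnetic field vanishes outside a sphere, and it is modulated continuously while the Lorentz force stays unchanged at every point. For ideal non-magnetic materials the newtonian noise is then exactly zero, whatever their elastic properties. The external gravitational field changes nevertheless, and half of the change is due to Maxwell stresses. We compute the modulated quadrupole moment in closed form and give a second realization in an empty microwave cavity. We also prove that such sources approximate every external potential without monopole and dipole terms, and that stresses can produce no others. The result is one of principle: the signal is very small and the required control of the currents is severe.

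## I. Introduction

In Einstein's theory a static gravitational field is generated by the energy density plus the trace of the stress tensor [1]. The stress term has no newtonian counterpart, and in ordinary matter it is too small to be seen in a laboratory. In an electromagnetic field the two terms are equal. This led Braginsky, Caves and Thorne [2] to propose measuring the attraction of a slowly modulated solenoid.

A magnetic field, however, must be held in place by matter, and the stresses of that matter gravitate too. The issue goes back to Tolman's paradox [3]. Misner and Putnam [4] resolved it by showing that the tension in a container cancels the pressure of its contents in the total active mass. Later studies of spheres and cylinders are found in Refs. [5,6].

For the solenoid the question was settled by Bimonte, Calloni and Rosa [7], who corrected the treatment of the walls in Ref. [2]. They proved that stresses drop out of the total mass of any solenoid, and out of the external near field of a long circular one. They also estimated that the shortening of a steel solenoid produces a newtonian field more than 10⁹ times the relativistic one. They therefore proposed to work inside the bore, where Maxwell stresses double the signal. Füzfa [8] later computed the metric of finite coils, but with the electromagnetic field as the only source, so that neither the wall stresses nor the deformation appear.

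Stresses do enter the higher multipole moments of a general source [9], so the cancellation is not expected to be universal. This alone is of no help, because the same forces that create the wall stresses also deform the walls. We know of no earlier finite source that modulates the gravity of Maxwell stresses without this deformation.

Here we construct one. Instead of switching the field on and off, we move it through configurations that all exert the *same force* on matter. The matter then remains in one state, while the energy and the stresses of the field are redistributed. The building blocks are the force-free fields of Chandrasekhar and Kendall [10]. Piecewise force-free fields are familiar in plasma physics [11], and force-free windings were proposed long ago to relieve stresses in magnets [12]. What is new is their use as a gravitational source at constant load, the formula for its quadrupole moment, and the classification of the external fields that can be obtained.

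In Sec. II we write down the field of a modulated magnet and introduce the condition of constant load. In Sec. III we determine how far the cancellation of Ref. [7] extends, construct the new source and compute its field. Sec. IV discusses the newtonian noise and the size of the signal, and Sec. V gives our conclusions. The Appendix contains the radial integrals.

## II. The gravity of a slowly modulated magnet

We use linearized gravity and Gaussian units, and we count pressures as positive. The Maxwell stress tensor and its trace are

$$T^{ij}_{\rm mag}=\frac1{4\pi}\Big(\frac12B^2\delta^{ij}-B^iB^j\Big),\qquad T^{ii}_{\rm mag}={\cal E}\equiv\frac{B^2}{8\pi}. \tag{2.1}$$

We call *load* the Lorentz force density $f^i=-\partial_jT^{ij}_{\rm mag}$, including the forces on any current sheets. The total stress is $S^{ij}=T^{ij}_{\rm mat}+T^{ij}_{\rm mag}$, where $T^{ij}_{\rm mat}$ belongs to the windings and walls.

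Let $\Delta$ denote the change between two equilibrium states of the apparatus, whose supports exert no additional force. Then

$$\partial_j\,\Delta S^{ij}=0. \tag{2.2}$$

Derivatives are understood as distributions, so that Eq. (2.2) includes the boundary conditions at material surfaces.

The potential felt by a test mass at rest obeys $\nabla^2\Phi=4\pi G[\rho+({\cal E}+\chi S^{ii})/c^2]$, where $\rho$ includes the internal energy of matter. General Relativity has $\chi=1$ [1]. We retain $\chi$ as a label for the gravity of stresses, as is done in cosmological tests [13]. With the notation

$$U[g]({\bf x})=-\frac{G}{c^2}\int d^3y\,\frac{g({\bf y})}{|{\bf x}-{\bf y}|},$$

the change of the potential is

$$\Delta\Phi=\Phi_{\rm N}+\psi_{\rm en}+\chi\,\psi_{\rm str}, \tag{2.3}$$

$$\Phi_{\rm N}=U[c^2\Delta\rho],\qquad \psi_{\rm en}=U[\Delta{\cal E}],\qquad \psi_{\rm str}=U[\Delta S^{ii}].$$

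The term $\Phi_{\rm N}$ is the newtonian noise.

As in Ref. [7], the modulation is treated as quasi-static. For a size $a=1$ m and a modulation frequency $\omega=10^{-2}\,{\rm s}^{-1}$, induction gives corrections of relative order $(\omega a/c)^2\sim10^{-21}$. We also neglect the weight of the field energy in the terrestrial gravity $g$, which is of relative order $ga/c^2\sim10^{-16}$.

Our hypothesis on matter is the following. It is non-magnetic, it carries prescribed currents, and its density, internal energy and stresses are determined by the load and by the supports. We do not assume linear elasticity, homogeneity, or any symmetry of the structure. All shapes refer to the loaded state.

We say that a modulation takes place *at constant load* if

$$\Delta f^i=0\quad\text{everywhere}. \tag{2.4}$$

In that case $\Delta\rho=0$ and $\Delta T^{ij}_{\rm mat}=0$. By Eq. (2.1) we then have $\Delta S^{ii}=\Delta{\cal E}$, and therefore

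$$\Phi_{\rm N}=0,\qquad \psi_{\rm str}=\psi_{\rm en},\qquad \Delta\Phi=(1+\chi)\,U[\Delta{\cal E}]. \tag{2.5}$$

The noise and the unknown wall stresses disappear together. It is not obvious that any signal is left, since the trivial solution ${\bf B}\to-{\bf B}$ of Eq. (2.4) gives none. In the next Section we show that a signal does remain.

## III. The external field of the stresses

We first recall what equilibrium forbids. Multiplying Eq. (2.2) by a smooth vector field $\xi_i$ and integrating by parts gives the virial identity

$$\int d^3x\;\Delta S^{ij}\,\partial_j\xi_i=0. \tag{3.1}$$

There is no surface term if $\Delta S^{ij}$ has compact support. The same is true if it decays as $r^{-6}$ and $\xi_i$ is at most quadratic.

Choose first $\boldsymbol\xi={\bf x}$, and then $\boldsymbol\xi=2({\bf b}\cdot{\bf x}){\bf x}-x^2{\bf b}$ with ${\bf b}$ constant. The symmetrized gradients are $\delta_{ij}$ and $2({\bf b}\cdot{\bf x})\delta_{ij}$, so that

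$$\int d^3x\,\Delta S^{ii}=0,\qquad \int d^3x\;{\bf x}\,\Delta S^{ii}=0. \tag{3.2}$$

The first equation is the result on the total mass proved in Ref. [7], and the second is its standard dipole analogue. At constant load they state that the total magnetic energy and its centroid cannot change. We shall prove in Sec. III E that there is no further restriction on the external field.

### A. Long solenoids

The near-field cancellation of Ref. [7] is stronger than Eq. (3.2). We show here that its transverse part holds for every cross section, whereas its axial part does not.

Let the stresses be independent of $z$ and confined to a Jordan domain ${\cal D}$ containing the bore and the walls. Put $\zeta=x+iy$, and let $\zeta_0$ lie outside the closure of ${\cal D}$. On a simply connected neighborhood of ${\cal D}$ we can write $\log|\zeta-\zeta_0|={\rm Re}\,F'(\zeta)$, with $F$ holomorphic.

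Now take $\xi_x+i\xi_y=F$ in the plane version of Eq. (3.1). By the Cauchy–Riemann equations, the symmetrized gradient of $\boldsymbol\xi$ is ${\rm Re}\,F'$ times the identity. Hence

$$\int dA\,(\Delta S^{xx}+\Delta S^{yy})\log|\zeta-\zeta_0|=0.$$

Transverse stresses thus produce no external potential, and we are left with

$$\psi_{\rm str}(\zeta_0)=\frac{2G}{c^2}\int dA\;\Delta S^{zz}\log|\zeta-\zeta_0|. \tag{3.3}$$

Expanding the logarithm, we see that $\psi_{\rm str}$ vanishes outside if and only if all the moments $s_n=\int dA\,\Delta S^{zz}\zeta^n$, $n\ge0$, vanish. Free ends give $s_0=0$, and circular symmetry gives $s_n=0$ for $n\ge1$. This recovers the result of Ref. [7].

Consider instead thin walls around a uniform axial field that is switched on from zero. Suppose that the axial compression is spread evenly along the perimeter, with line density $\tau$. Inside the bore $\Delta S^{zz}=-{\cal E}$. For a smooth boundary, let $v$ solve $\nabla^2v=-1$ in ${\cal D}$, with $v=0$ on $\partial{\cal D}$. Green's identity turns the conditions $s_n=0$ into

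$$\oint_{\partial{\cal D}} h\,(\tau+{\cal E}\,\partial_n v)\,ds=0$$

for all harmonic polynomials $h$. These are dense among the continuous functions on $\partial{\cal D}$, so $\partial_nv$ must be constant. Serrin's theorem [14] states that a smooth bounded domain on which this $v$ has constant normal derivative is a disc. Among such solenoids, therefore, *only the circular one* hides its stresses.

Changing the cross section exposes the stresses, but it leaves the newtonian noise in place. To remove the noise we turn to Eq. (2.4).

### B. A magnet at constant load

We now construct a continuous family of fields that vanish outside a ball of radius $a$ and all exert the same load.

Fix integers $l\ge1$ and $0\le m\le l$, and put $\Lambda=l(l+1)$ and $Y=P_l^m(\cos\theta)\cos m\varphi$. Let ${\bf n}={\bf x}/r$, and let $\nabla_\Omega$ be the gradient on the unit sphere. For a radial function $u(r)$ define the poloidal and toroidal fields

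$${\bf P}[u]=\frac{\Lambda uY}{r^2}\,{\bf n}+\frac{u'}{r}\,\nabla_\Omega Y,\qquad {\bf V}[u]=\frac ur\,\nabla_\Omega Y\times{\bf n}. \tag{3.4}$$

Both are divergence-free, and

$$\nabla\times{\bf V}[u]={\bf P}[u],\qquad \nabla\times{\bf P}[u]={\bf V}[-u''+\Lambda u/r^2]. \tag{3.5}$$

Divide the ball into layers by arbitrary radii $0=r_0<r_1<\dots<r_N=a$. In the $i$-th layer let $u$ be the lowest eigenfunction of

$$u''+\Big(k_i^2-\frac{\Lambda}{r^2}\Big)u=0,\qquad u(r_{i-1})=u(r_i)=0. \tag{3.6}$$

In the central layer $u\propto rj_l(k_1r)$ and $k_1=X_l/r_1$, where $X_l$ is the first positive zero of the spherical Bessel function $j_l$.

A nontrivial solution of Eq. (3.6) has $u'\ne0$ at each of its zeros with $r>0$. We can therefore fix the amplitudes uniquely, working inwards, by requiring

$$u'(a)=aB_0,\qquad u'\ \text{continuous at}\ r_1,\dots,r_{N-1}. \tag{3.7}$$

Here $B_0$ is a constant, the same for every choice of the radii. Our magnetic field is

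$${\bf B}={\bf P}[u]+k_i{\bf V}[u]\quad(r_{i-1}<r<r_i),\qquad {\bf B}=0\quad(r>a). \tag{3.8}$$

There are three places where a load could arise.

1. *Within a layer*, Eqs. (3.5) and (3.6) give $\nabla\times{\bf B}=k_i{\bf B}$. The current is parallel to the field, so ${\bf f}=0$.
2. *On an internal interface* $u=0$, and the field on either side is $(u'/r)\nabla_\Omega Y$. It is continuous by Eq. (3.7), so there is no current sheet and no force. It is also tangential, so no current crosses the interface.
3. *On the outer wall* the field is ${\bf B}=B_0\nabla_\Omega Y$. It is tangential, so $\nabla\cdot{\bf B}=0$ holds across the wall. The wall carries a surface current and feels the outward pressure

$$p=\frac{B_0^2}{8\pi}\,|\nabla_\Omega Y|^2. \tag{3.9}$$

The pressure (3.9) is the whole load, and it does not depend on $r_1,\dots,r_{N-1}$. The eigenvalues in Eq. (3.6) are simple, so the field depends continuously on these radii. *Any slow periodic variation of the radii is therefore a modulation at constant load, at every instant of the cycle.* The radii describe the pattern of currents in fixed windings, and no matter moves.

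The current sheet at $r=a$ is not essential. One may continue the field into a shell $a<r<b$ as ${\bf P}[u]$, with any fixed smooth $u$ that satisfies $u(a)=0$, $u'(a)=aB_0$ and vanishes near $b$. All current densities are then bounded. The whole load falls on the shell, where the field itself is constant in time.

### C. The modulated quadrupole

Let $E_i$ be the magnetic energy in the $i$-th layer. The total energy in the ball is

$$E=\sum_iE_i=\frac{\Lambda\,a^3B_0^2}{8\pi}\oint Y^2d\Omega, \tag{3.10}$$

as we show in the Appendix. It is independent of the radii, in agreement with Eq. (3.2). Energy only has to be passed from one winding to another, and no reservoir is filled or emptied.

The quadrupole moment $Q=\int d^3x\,{\cal E}\,r^2P_2(\cos\theta)$ does depend on the radii. The result of the Appendix is

$$\Delta Q=\frac{l(l+1)-3m^2}{6}\,\Delta W,\qquad W\equiv\sum_i\frac{E_i}{k_i^2}. \tag{3.11}$$

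We also prove there that $0<W\le Ea^2/X_l^2$, and that any compact subinterval of $(0,Ea^2/X_l^2)$ is swept by a continuous variation of the radii. Every swing with

$$\frac{|\Delta Q|}{Ea^2}<\frac{|l(l+1)-3m^2|}{6X_l^2} \tag{3.12}$$

can thus be realized at constant load.

The simplest case is $l=1$, $m=0$. Then ${\cal E}$ contains only spherical harmonics of degrees zero and two. The degree-zero part of $\Delta{\cal E}$ integrates to zero, so it produces no external field. Eq. (2.5) then gives, exactly and for all $r>a$,

$$\boxed{\;\Delta\Phi=-(1+\chi)\,\frac{G\,\Delta W}{3c^2}\,\frac{P_2(\cos\theta)}{r^3},\qquad \Phi_{\rm N}=0,\qquad {\bf B}=0.\;} \tag{3.13}$$

This is our main result. Outside a finite apparatus, in a region free of magnetic fields, Maxwell stresses produce as much gravity as magnetic energy. The amplitude involves no property of the materials.

The right-hand side of Eq. (3.12) equals $0.0165$ for $l=1$, $m=0$. For $m=l$ it equals $l(2l-1)/(6X_l^2)$, which tends to $1/3$ for large $l$ because $X_l/l\to1$.

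For comparison, $-a^2/2\le r^2P_2\le a^2$ in the ball. No rearrangement of an energy $E$ within it, with or without a change of load, can give more than $|\Delta Q|=3Ea^2/2$. At given energy and size, constant load therefore costs asymptotically at most a factor $9/2$.

### D. An empty cavity

The same signal can be obtained with no matter inside the ball. Cavities have long been considered as sources of gravitational waves [15], but here we use their time-averaged near field.

Let the sphere $r=a$ be a perfect conductor, and let $\kappa_na$ be the $n$-th positive zero of $j_l$. Take $u_n\propto rj_l(\kappa_nr)$, normalized by $u_n'(a)=aB_0$. By Eq. (3.5), the finite sums

$${\bf B}=\sqrt2\sum_n\alpha_n{\bf P}[u_n]\cos c\kappa_nt,\qquad {\bf E}=\sqrt2\sum_n\alpha_n\kappa_n{\bf V}[u_n]\sin c\kappa_nt \tag{3.14}$$

solve the vacuum Maxwell equations and the boundary conditions. They are superpositions of transverse electric modes that share one angular pattern. We impose $\sum_n\alpha_n^2=1$.

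On the wall ${\bf E}=0$, and each ${\bf P}[u_n]$ equals $B_0\nabla_\Omega Y$. Products of different modes average to zero in time. The mean pressure is therefore again Eq. (3.9), for any $\alpha_n$. If the wall responds linearly to the rapidly oscillating part of the pressure, its mean state is also independent of the $\alpha_n$.

The trace of the electromagnetic stress is still equal to the energy density. Since ${\bf P}\cdot{\bf V}=0$, the mean energy density is

$$\overline{\cal E}=\frac1{8\pi}\sum_n\alpha_n^2\,\big|{\bf P}[u_n]+\kappa_n{\bf V}[u_n]\big|^2.$$

The integrals of the Appendix apply to each term. Eqs. (3.10), (3.11) and (3.13) thus hold for the time-averaged field, with

$$W=E\sum_n\frac{\alpha_n^2}{\kappa_n^2}. \tag{3.15}$$

It is enough to transfer a fixed energy slowly back and forth between two radial overtones.

### E. The most general external field

We finally show that Eq. (3.2) is the only restriction on $\psi_{\rm str}$, even when the newtonian noise is required to vanish.

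Let ${\cal U}$ be any nonempty open region whose closure lies in $r<R$. By Eq. (3.2), every source in ${\cal U}$ has $\psi_{\rm str}=O(r^{-3})$. Conversely, let $\phi$ be harmonic for $r>R$, continuous for $r\ge R$, and $O(r^{-3})$ at infinity. We claim that *for every $\epsilon>0$ there is a constant-load magnet in ${\cal U}$ with $|\psi_{\rm str}-\phi|<\epsilon$ for all $r\ge R$.*

By Eq. (3.13), a small ball with center ${\bf p}\in{\cal U}$ and axis ${\bf e}$ produces

$$\psi_{\rm str}({\bf x})=-\frac{G\,\Delta Q}{2c^2}\,({\bf e}\cdot\nabla_{\bf p})^2\frac1{|{\bf x}-{\bf p}|}. \tag{3.16}$$

The magnitude of $\Delta Q$ can be set by $B_0$, and its sign by exchanging the initial and final states. The fields of disjoint balls do not overlap, so their potentials add and the load remains constant.

Let $\mu$ be a finite signed measure on the sphere $r=R$ that annihilates all the functions (3.16). Its potential $h({\bf p})=\int d\mu({\bf x})/|{\bf x}-{\bf p}|$ then has zero Hessian on ${\cal U}$. Since $h$ is analytic, it is affine throughout $|{\bf p}|<R$.

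The multipole expansion of $h$ now shows that $\mu$ annihilates all spherical harmonics of degree two or higher. On the sphere, $\phi$ has no components of degree zero or one, so it is a uniform limit of combinations of those harmonics. Hence $\int\phi\,d\mu=0$.

By the Hahn–Banach and Riesz theorems, $\phi$ is uniformly approximated on the sphere by finite sums of the functions (3.16). A small displacement makes their centers distinct, and the balls can then be taken disjoint and inside ${\cal U}$. The maximum principle extends the approximation to $r\ge R$, which proves the claim.

## IV. The newtonian noise

Under the hypotheses of Sec. II, the noise of our source vanishes identically. In this Section we compare it with the solenoid and indicate what a real apparatus would face. Except for the values of the signals, the numbers below are order-of-magnitude estimates.

In Ref. [7] the solenoid is compressed uniformly, and its mass per unit length grows by $\delta\sigma=\rho\tilde{\cal E}/E_Y$. Here $\tilde{\cal E}$ is the magnetic energy per unit length and $E_Y$ is Young's modulus. Outside the solenoid the ratio of noise to signal is $\rho c^2/E_Y\simeq3.6\times10^9$ for steel.

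Inside, the noise vanishes for infinite length, but it does so slowly. Take radius $R$ and length $L\gg R$. At the center, the added line density contributes $8G\delta\sigma/L^2$ to $\partial_z^2\Phi_{\rm N}$. The mass deficits $\delta\sigma L/2$ at the two ends contribute another $16G\delta\sigma/L^2$.

By Laplace's equation, the radial acceleration at a distance $s$ from the axis has magnitude $12G\delta\sigma\,s/L^2$. The signal there is $4G\tilde{\cal E}s/(c^2R^2)$. Hence

$$\frac{\rm noise}{\rm signal}\simeq3\,\frac{\rho c^2}{E_Y}\Big(\frac RL\Big)^2. \tag{4.1}$$

Even a perfectly symmetric steel solenoid would need $L/R\gtrsim10^5$. Our source has no such requirement. Irregularities in its supporting structure are also harmless as long as the currents are the prescribed ones.

The price is a smaller signal. Take $l=1$, $m=0$ and two layers. The first two zeros of $j_1$ are $X=4.4934$ and $X'=7.7253$. At $r_1=aX/X'$ the function $u$ is proportional to $rj_1(X'r/a)$ throughout the ball, so $W=Ea^2/X'^2$. As $r_1\to a$, $W$ tends to $Ea^2/X^2$. The swing is

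$$\Delta Q=\frac{Ea^2}{3}\Big(\frac1{X^2}-\frac1{X'^2}\Big)=0.0109\,Ea^2,\qquad E=\frac{a^3B_0^2}{3}. \tag{4.2}$$

For $a=1$ m and $B_0=2\times10^4$ G, the central field in the first state is about $10^5$ G. The acceleration just outside a pole changes by

$$\frac{3(1+\chi)G\,\Delta Q}{c^2a^4}=(1+\chi)\times3.2\times10^{-20}\ {\rm cm\,s^{-2}}. \tag{4.3}$$

For $\chi=1$ this is about 300 times smaller than the energy signal outside a $10^5$ G solenoid of the same radius. That signal, however, carries no information on $\chi$ and lies nine orders of magnitude below its noise.

The null of Eq. (2.5) must also be tuned. A fractional variation $\varepsilon$ of the load restores a noise of order $\varepsilon\rho c^2/(\eta E_Y)$ times the signal, where $\eta=|\Delta Q|/(Ea^2)$. For the example (4.2) and steel, this calls for $\varepsilon$ of order $10^{-12}$.

Finally, some effects in real materials are not determined by the macroscopic load and so fall outside our hypotheses. They include the magnetostriction and the discreteness of the inner windings, and heating by dissipation. The cavity has no inner windings, but its wall losses depend on frequency. We have not shown that these effects can be controlled, and we make no claim of present feasibility.

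## V. Conclusions

Earlier work left the gravity of magnetic stresses observable only inside a solenoid, with a newtonian noise that disappears only at infinite length. We have shown that neither limitation is fundamental.

Mechanical equilibrium removes the monopole and the dipole from the external field of the stresses, and it imposes nothing else. The complete cancellation outside a long circular solenoid is correct, but it relies on that geometry.

The fields (3.8) and (3.14) can be modulated at fixed energy and fixed load, with no electromagnetic field outside a sphere. For ideal materials they change the external gravitational field without changing the state of the matter. The change is known in closed form, and General Relativity predicts it to be twice what the energy alone would produce. The remaining difficulties are the small size of the signal and the accuracy with which a real apparatus can hold its load constant.

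## Appendix

We derive here Eqs. (3.10) and (3.11), and the range of $W$.

**Angular integrals.** The vectors ${\bf n}$, $\nabla_\Omega Y$ and $\nabla_\Omega Y\times{\bf n}$ are mutually orthogonal. In a layer with eigenvalue $k^2$ we therefore have

$$B^2=\frac{\Lambda^2u^2Y^2}{r^4}+\frac{u'^2+k^2u^2}{r^2}\,|\nabla_\Omega Y|^2. \tag{A1}$$

Put $C=\oint Y^2d\Omega$ and $C_2=\oint Y^2P_2\,d\Omega$. The standard expectation value of $P_2$ in a spherical harmonic is

$$\frac{C_2}{C}=\frac{\Lambda-3m^2}{4\Lambda-3}. \tag{A2}$$

From $|\nabla_\Omega Y|^2=\Lambda Y^2+\frac12\nabla_\Omega^2(Y^2)$ and $\nabla_\Omega^2P_2=-6P_2$, we obtain

$$\oint|\nabla_\Omega Y|^2d\Omega=\Lambda C,\qquad \oint|\nabla_\Omega Y|^2P_2\,d\Omega=(\Lambda-3)C_2. \tag{A3}$$

**Radial integrals.** The differential equation (3.6) implies

$$(uu')'=u'^2+(\Lambda/r^2-k^2)u^2,$$

$$\big(ru'^2+(k^2r-\Lambda/r)u^2-uu'\big)'=2k^2u^2,$$

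$$\big(r^3(u'^2+k^2u^2)\big)'=3r^2(u'^2+k^2u^2)+\Lambda r\,(u^2)'.$$

We integrate these over a layer, using $u=0$ at its ends. There is no contribution from the origin, where $u=O(r^{l+1})$. Let $I=\int u^2dr$, and let square brackets denote the difference between the outer and inner end values. Then

$$\int\Big(u'^2+\frac{\Lambda u^2}{r^2}\Big)dr=k^2I,\qquad [ru'^2]=2k^2I,$$

$$\int r^2(u'^2+k^2u^2)\,dr=\frac{[r^3u'^2]+\Lambda I}{3}. \tag{A4}$$

These relations hold for any eigenfunction, not only the lowest.

The energy of the layer is

$$E_i=\frac{C}{8\pi}\int\Big(\frac{\Lambda^2u^2}{r^2}+\Lambda(u'^2+k^2u^2)\Big)dr=\frac{C\Lambda k^2I}{4\pi}=\frac{C\Lambda}{8\pi}\,[ru'^2]. \tag{A5}$$

Since $u'$ is continuous, the sum over layers telescopes and gives Eq. (3.10).

The quadrupole moment of the layer is

$$Q_i=\frac{C_2}{8\pi}\int\Big(\Lambda^2u^2+(\Lambda-3)r^2(u'^2+k^2u^2)\Big)dr=\frac{C_2}{24\pi}\Big((\Lambda-3)[r^3u'^2]+\Lambda(4\Lambda-3)I\Big).$$

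The first term telescopes again. In the second we use Eqs. (A2) and (A5). The result is

$$Q=\frac{(\Lambda-3m^2)(\Lambda-3)}{3\Lambda(4\Lambda-3)}\,Ea^2+\frac{\Lambda-3m^2}{6}\sum_i\frac{E_i}{k_i^2}. \tag{A6}$$

The first term does not depend on the radii, and Eq. (3.11) follows.

**The range of $W$.** Each $k_i^2$ is the minimum of $\int(u'^2+\Lambda u^2/r^2)\,dr\big/\int u^2dr$ over functions vanishing at the ends of the layer. Extending such a function by zero to $(0,a)$ gives $k_i\ge X_l/a$. Dropping the term in $\Lambda$ gives $k_i\ge\pi/(r_i-r_{i-1})$. Thus $W\le Ea^2/X_l^2$ always, while $W\le Ea^2/(\pi N)^2$ for $N$ layers of equal thickness.

Now keep $N\ge2$ fixed and let $r_1\to a$. In each outer layer the function $H=u'^2+k^2u^2$ satisfies

$$|H'|=\frac{2\Lambda|uu'|}{r^2}\le\frac{\Lambda H}{kr^2},$$

and it equals $u'^2$ at the interfaces. Using $k\ge\pi/a$, we get

$$\left|\log\frac{u'(a)^2}{u'(r_1)^2}\right|\le\frac{\Lambda a\,(a-r_1)}{\pi r_1^2}\longrightarrow0.$$

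By Eq. (A5), $E_1\to E$. Since $W\ge E_1r_1^2/X_l^2$, it follows that $W\to Ea^2/X_l^2$.

The set of admissible radii is convex, and $W$ is continuous on it. Hence $W$ sweeps every value between $Ea^2/(\pi N)^2$ and $Ea^2/X_l^2$, endpoints excluded. Taking $N$ large gives the range stated in Sec. III C.
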